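# Embedding along a path: a short proof of the Chen–Müller dichotomy, and removal of its oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Chen and M. Müller proved that the embedding problem for a decidable class of rooted path structures reduces to the *long-short path problem* if the class has bounded unfoldability degree, and is PATH-complete otherwise. We give a short proof of the full theorem. The reduction is a single loop without recursion, and hardness needs no case distinction. In a separate section we show that the long-short path problem is in para-L, which Chen and Müller left open. Their theorem thus becomes a dichotomy between para-L and PATH-complete.

## 1. Introduction

### Definitions

Fix a finite relational vocabulary with a unary symbol *root*. Structures are finite, graphs are undirected, and paths are simple. The length of a path is its number of edges. An *embedding* is an injective homomorphism.

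A *rooted path structure* $\mathbf P$ is a structure whose Gaifman graph is a path $p_0,\dots,p_m$ and in which *root* is interpreted by $\{p_0\}$. Put $e_i=(p_{i-1},p_i)$ for $1\le i\le m$. For a pair $e$, let $\operatorname{atyp}(e)$ be the set of atomic formulas in $x_1,x_2$ that $e$ satisfies. Let $e^{-r}$ be $e$ reversed $r$ times.

Following [4], $e_j$ is *unfoldable of degree $d$* if $d<j$ and
$$\operatorname{atyp}(e_j)\not\subseteq\operatorname{atyp}(e_{j-r}^{-r})\qquad\text{for } r=1,\dots,d.$$
Let $d_j$ be the largest such $d\geq 0$. The *unfoldability degree* of $\mathbf P$ is $D(\mathbf P)=\sum_j d_j$.

We use three parameterized problems.

- **$p$-EMB($\mathcal P$).** Given $\mathbf P\in\mathcal P$ and a structure $\mathbf B$, does $\mathbf P$ embed into $\mathbf B$? The parameter is $|P|$.
- **$p$-USTCON.** Given a graph $G$, vertices $s,t$ and a number $\ell$, is there an $s$–$t$ path of length at most $\ell$? The parameter is $\ell$.
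- **$p$-LONGSHORT.** Given $(G,s,t,k,\ell)$ with $k<\ell$, is there a path of length at least $\ell$ starting at $s$, or an $s$–$t$ path of length exactly $k$? The parameter is $\ell$.

For input length $N$ and parameter $\kappa$, *pl-space* means space $f(\kappa)+O(\log N)$ with $f$ computable. The class para-L is deterministic pl-space. The class PATH is nondeterministic pl-space with at most $f(\kappa)\log N$ nondeterministic steps. A *pl-reduction* or *pl-Turing reduction* runs in pl-space and produces only instances whose parameter is bounded by a computable function of $\kappa$. Output and oracle tapes are write-only.

### Previous results

**Theorem 1 (Chen and Müller [4]).** *Let $\mathcal P$ be a decidable class of rooted path structures.*

*(a) If $D$ is bounded on $\mathcal P$, then $p$-EMB($\mathcal P$) is pl-Turing reducible to $p$-LONGSHORT.*

*(b) Otherwise, $p$-EMB($\mathcal P$) is PATH-complete under pl-reductions.*

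I know of no proof other than the original one. Chen and Müller improved (a) to membership in para-L for rooted oriented paths. They also showed that some $p$-EMB($\mathcal P$) is equivalent to $p$-LONGSHORT, and left the complexity of that problem open. Earlier, Y. Chen and Müller [5] showed that detecting a path of given length in a graph is in para-L.

### What is new

Sections 2–4 give a simpler proof of Theorem 1.

For (a), the algorithm of [4] is recursive and has two cases. Before it uses a "yes" from the oracle, it excludes long paths in a separate pass with Reingold's algorithm. We cut the pattern so that *either* reason for a "yes" is good enough. This removes the recursion, its termination analysis, the extra pass and the use of Reingold's theorem.

For (b), [4] gives separate correctness proofs for two situations: many unfoldable edges, and one edge of large degree. We replace both by one notion, *rigid* indices, and one inequality.

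Three ideas are kept from [4]: colour coding [1], a layered product for hardness, and the observation that a long path of a sufficiently strong type can accommodate the rest of the pattern. No lemma of [4] is assumed. Apart from an elementary bound on $\operatorname{lcm}(1,\dots,Q)$, our proof of Theorem 1 cites only the standard complete problem from which [4] also starts.

**Fact ([6]; [3, Theorem 4.7]).** *$p$-USTCON is PATH-complete under pl-reductions.*

Section 5, which is not needed for Theorem 1, settles the open problem.

**Theorem 2.** *$p$-LONGSHORT is in para-L.*

**Corollary 3.** *Let $\mathcal P$ be a decidable class of rooted path structures. Then $p$-EMB($\mathcal P$) is in para-L if $D$ is bounded on $\mathcal P$, and is PATH-complete otherwise.*

In particular, undirected paths prolonged by alternating paths have $D=0$. So their embedding problem is in para-L, as conjectured in [4].

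## 2. Levels

Patterns with one element are trivial, so assume $m\ge1$. Any computation on $\mathbf P$ alone, including the test $\mathbf P\in\mathcal P$, takes space bounded by a computable function of $|P|$. The host structure has universe $[n]=\{1,\dots,n\}$.

A *levelling* of a structure is a partial map $\lambda$ from its universe to $\{0,1,2,\dots\}$. A *step* is an unordered pair $uv$ with $|\lambda(u)-\lambda(v)|=1$. Its *type* $\operatorname{tp}(uv)$ is the atomic type of the pair, written with the element of even level first.

Give $p_i$ level $i$, and put $\alpha_i=\operatorname{tp}(p_{i-1}p_i)=\operatorname{atyp}(e_i^{-(i-1)})$. Reversing two pairs simultaneously preserves inclusion between their atomic types. Hence
$$d_j\text{ is the largest }d<j\text{ such that }\alpha_j\not\subseteq\alpha_r\text{ for all }j-d\le r<j.\tag{1}$$

Let $b_0,\dots,b_m$ be distinct elements of a levelled structure such that $\lambda(b_0)=0$ and each $b_{i-1}b_i$ is a step. The levels may go up and down. Then
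$$p_i\mapsto b_i\text{ is an embedding}\iff\alpha_i\subseteq\operatorname{tp}(b_{i-1}b_i)\text{ for all }1\le i\le m.\tag{2}$$
This holds because $\lambda(b_i)\equiv i\pmod 2$, and every tuple in a relation of $\mathbf P$ has all its entries in some $\{p_{i-1},p_i\}$.

We use the following form of colour coding, obtained by standard modular hashing [7].

**Lemma 4.** *There is a family $\Lambda(n,m)$ of levellings of $[n]$, with levels at most $m$, that can be enumerated and evaluated in space $O(m^2+\log n)$ and has the following property. For all distinct $b_0,\dots,b_d\in[n]$ with $d\le m$, some $\lambda\in\Lambda(n,m)$ has $\lambda(b_i)=i$ for all $i$.*

*Proof.* Let $Q=7+(m+1)^2\lceil\log_2 n\rceil$. A member of the family is given by a modulus $q\le Q$ and distinct residues $r_0,\dots,r_d$ with $d\le m$. It puts $x$ on level $i$ if $x\equiv r_i\pmod q$. This description has $O(m\log Q)=O(m^2+\log n)$ bits, since $m\log\log n\le m^2+(\log\log n)^2$.

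For $Q\ge7$ we have $\operatorname{lcm}(1,\dots,Q)\ge2^Q$ [8], and $2^Q>\prod_{i<j}|b_i-b_j|$. So some $q\le Q$ does not divide this product. The $b_i$ are distinct modulo this $q$. ∎

## 3. Proof of Theorem 1(a)

Call an index $i\in[m]$ *dominant* if $\alpha_j\subseteq\alpha_i$ for all $j>i$.

**At most $D(\mathbf P)$ indices are not dominant.** Given such an $i$, take the least $j>i$ with $\alpha_j\not\subseteq\alpha_i$. For $i\le r<j$ we have $\alpha_r\subseteq\alpha_i$, so $\alpha_j\not\subseteq\alpha_r$. By (1), $j-d_j\le i<j$. Thus each $j$ accounts for at most $d_j$ indices $i$.

**Blocks.** Partition $[m]$ into *blocks*. Each non-dominant index is a block, and so is each maximal interval of dominant indices having the same type.

The types of the dominant indices form a descending chain. They therefore change at most $A$ times, where $A$ is the number of atomic formulas in $x_1,x_2$. So there are at most $2D(\mathbf P)+A+1$ blocks, which is bounded by a constant.

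The *cuts* are $0$ and the last index of each block. Thus the blocks are the sets $\{i+1,\dots,j\}$ for consecutive cuts $i<j$.

**Algorithm.** Try every $\lambda\in\Lambda(n,m)$ and every choice of elements $z_c\in B$, one for each cut $c$, with $\lambda(z_c)=c$. Accept if, for some choice, every block $\{i+1,\dots,j\}$ passes its test:

- If the block is a non-dominant index $j$, check that $\alpha_j\subseteq\operatorname{tp}(z_iz_j)$.
- Otherwise, let $H$ be the graph on $B$ whose edges are the steps $uv$ with $\lambda(u),\lambda(v)\ge i$ and $\alpha_j\subseteq\operatorname{tp}(uv)$. Check with the oracle that $(H,z_i,z_j,j-i,m+1)$ is a yes-instance of $p$-LONGSHORT.

The algorithm stores one levelling and a constant number of elements, so it runs in pl-space. Every query has parameter $m+1=|P|$.

**Completeness.** If $p_i\mapsto b_i$ is an embedding, choose $\lambda$ with $\lambda(b_i)=i$ for all $i$, and put $z_c=b_c$. By (2), the sequence $b_i,\dots,b_j$ witnesses the test of the block $\{i+1,\dots,j\}$.

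**Soundness.** Suppose all tests are passed. Call a block $\{i+1,\dots,j\}$ *realized* if there is a sequence $z_i=b_i,\dots,b_j=z_j$ with
$$\lambda(b_r)=r\quad\text{and}\quad\alpha_r\subseteq\operatorname{tp}(b_{r-1}b_r)\qquad\text{for }i<r\le j.$$
Every non-dominant block is realized. A dominant block is realized if its graph $H$ has a $z_i$–$z_j$ path of length $j-i$, since such a path must go up at every step. If all blocks are realized, concatenating their sequences gives an embedding by (2).

Otherwise, let $\{i+1,\dots,j\}$ be the first block that is not realized. The earlier blocks give a sequence $b_0,\dots,b_i=z_i$ on levels $0,\dots,i$. The oracle answered "yes" for this block, so $H$ has a path of length at least $m+1$ starting at $z_i$. Let $b_i,\dots,b_m$ be an initial part of that path.

This part stays on levels at least $i$, so it avoids $b_0,\dots,b_{i-1}$. Since $i+1$ is dominant,
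$$\alpha_r\subseteq\alpha_{i+1}=\alpha_j\subseteq\operatorname{tp}(b_{r-1}b_r)\qquad\text{for }i<r\le m.$$
By (2), $b_0,\dots,b_m$ gives an embedding. ∎

## 4. Proof of Theorem 1(b)

**Membership.** Guess $\lambda\in\Lambda(n,m)$. Then guess $b_0,\dots,b_m$ in turn, keeping only the last two, and check that $\lambda(b_i)=i$ and $\alpha_i\subseteq\operatorname{tp}(b_{i-1}b_i)$. By Lemma 4 and (2), this is a PATH algorithm for $p$-EMB($\mathcal P$).

**Rigid indices.** Call $i\in[m]$ *rigid* if
$$d_j\ge2(j-i)-1\quad\text{for some }j>i.$$
Let $\rho$ be the number of rigid indices. For each $j$, the $\lceil d_j/2\rceil$ indices immediately before $j$ are rigid. So every $d_j$ is at most $2\rho$, and at most $\rho$ of the $d_j$ are nonzero. Hence $D(\mathbf P)\le2\rho^2$, and $\rho$ is unbounded on $\mathcal P$.

**Reduction.** Let $(G,s,t,\ell)$ be an instance of $p$-USTCON. By enumerating $\mathcal P$, find $\mathbf P\in\mathcal P$ with $m\ge1$ and a set $X$ of exactly $\ell$ rigid indices. This computation depends only on $\ell$. Let
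$$B=\{(s,0)\}\ \cup\ \bigl(V(G)\times\{1,\dots,m-1\}\bigr)\ \cup\ \{(t,m)\},$$
and give $(v,i)$ level $i$. An *$i$-link* is a pair of elements $(u,i-1),(v,i)$ of $B$ such that

- $u=v$, or
- $i\in X$ and $uv$ is an edge of $G$.

To obtain $\mathbf B$, copy onto each $i$-link the tuples of $\mathbf P$ with entries in $\{p_{i-1},p_i\}$, using $p_{i-1}\mapsto(u,i-1)$ and $p_i\mapsto(v,i)$. There are no other tuples. The pair $(\mathbf P,\mathbf B)$ is computable in pl-space.

The links are exactly the edges of the Gaifman graph of $\mathbf B$. The map $(v,i)\mapsto p_i$ is a homomorphism from $\mathbf B$ to $\mathbf P$. Therefore every $i$-link has type exactly $\alpha_i$, and only $(s,0)$ can satisfy *root*.

**Claim.** *Every embedding $p_i\mapsto b_i$ of $\mathbf P$ into $\mathbf B$ has $\lambda(b_i)=i$ for all $i$.*

*Proof.* The sequence $b_0,\dots,b_m$ is a path of links starting at $(s,0)$. Suppose it goes down for the first time from $b_i$ to $b_{i+1}$. Then $b_{i-1}b_i$ and $b_ib_{i+1}$ are distinct $i$-links with a common element. For $i\notin X$ the $i$-links are pairwise disjoint, so $i\in X$. Choose $j>i$ with $d_j\ge2(j-i)-1$.

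The indices of consecutive links differ by at most one. So $b_{j-1}b_j$ is an $r$-link with $|r-i|\le j-i-1$, and hence
$$j-d_j\ \le\ 2i-j+1\ \le\ r\ \le\ j-1.$$
By (2), $\alpha_j\subseteq\alpha_r$. This contradicts (1). ∎

By the claim and (2), the embeddings correspond exactly to the paths of links $(v_0,0),\dots,(v_m,m)$. These are the sequences $s=v_0,\dots,v_m=t$ that may cross an edge of $G$ at the times in $X$ and otherwise stay put. Such a sequence exists if and only if $G$ has an $s$–$t$ path of length at most $|X|=\ell$. This completes the proof of Theorem 1. ∎

## 5. Removing the oracle

We now prove Theorem 2. Here we use Reingold's theorem [10]: whether two vertices of an undirected graph are connected can be decided in logarithmic space. We apply it to graphs whose edges are recomputed on demand.

The outline is classical: either there is a long path, or the depth-first search tree is shallow (see [2]). The main task is to access that tree without storing a stack of vertex names.

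Let $(G,s,t,k,\ell)$ be an instance with $V(G)=[n]$. Let $\Lambda$ consist of those $\lambda\in\Lambda(n,\ell)$ with $\lambda(s)=0$.

### Step 1: long paths

This step follows [5]. There is a path of length at least $\ell$ starting at $s$ if and only if, for some $\lambda\in\Lambda$, the edges of $G$ that are steps connect $s$ to a vertex of level $\ell$. The forward direction is Lemma 4. Conversely, any such connecting path has at least $\ell$ edges.

Test this condition with Reingold's algorithm, and accept if it holds. From now on, **every path starting at $s$ has length less than $\ell$.**

### Step 2: the depth-first search tree

Let $T$ be the tree of the depth-first search from $s$ that always moves to the least unvisited neighbour. It spans the component of $s$ and has depth less than $\ell$. Write $T_x$ for the subtree rooted at $x$, and count each vertex as its own ancestor. We use the standard property of depth-first search:
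$$\text{every edge of }G\text{ that leaves }T_x\text{ ends in a proper ancestor of }x.\tag{3}$$

**Lemma 5.** *Given $v\in T$, the tree path $s=u_0,\dots,u_d=v$ can be listed in space $O(\ell^2+\log n)$.*

*Proof.* Let $i<d$. By (3), $T_{u_{i+1}}$ spans the component of $v$ in $G-\{u_0,\dots,u_i\}$. All its vertices are unvisited just before the search moves from $u_i$ to $u_{i+1}$. Therefore
$$u_{i+1}\text{ is the least neighbour of }u_i\text{ connected to }v\text{ in }G-\{u_0,\dots,u_i\}.\tag{4}$$
In particular, the tree path is the lexicographically least $s$–$v$ path in $G$.

For $\lambda\in\Lambda$, consider the following greedy run. Start with $w_0=s$. While $w_i\ne v$, let $w_{i+1}$ be the least neighbour of $w_i$ that

- has level $i+1$, and
- is connected to $v$ in the subgraph induced by the vertices of level greater than $i$.

Abort if there is no such neighbour. A run stores only $\lambda$, $i$ and a constant number of vertices, and it calls Reingold's algorithm. Since $\lambda(w_i)=i$, every run that does not abort lists an $s$–$v$ path.

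By Lemma 4, some $\lambda\in\Lambda$ has $\lambda(u_i)=i$ for all $i$. We show by induction that its run lists the tree path. Suppose $w_i=u_i$ with $i<d$. Then $u_{i+1}$ is a candidate for $w_{i+1}$, as witnessed by $u_{i+1},\dots,u_d$. Every candidate is connected to $v$ in $G-\{u_0,\dots,u_i\}$, so by (4) none is smaller.

The tree path is therefore the lexicographically least output of a run that does not abort. To find it, go through $\Lambda$ and remember the best levelling so far. Two levellings are compared by running them side by side. ∎

Within the same space we can now test membership in $T$ (by Reingold's algorithm), compute depths, test ancestry, and find the ancestor of a given vertex at a given depth.

### Step 3: short paths

If $k=0$, test whether $s=t$. Otherwise, try every $\lambda\in\Lambda$ with $\lambda(t)=k$. Call a path *climbing* if the level increases by one along each edge. By Lemma 4, an $s$–$t$ path of length $k$ exists if and only if a climbing $s$–$t$ path exists for one of these $\lambda$.

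We use Savitch's recursion [11], with the splitting vertex restricted to a subtree. For $\lambda(u)<\lambda(w)$ and $x\in T$, define:

> **Climb**$(u,w,x)$. If $\lambda(w)=\lambda(u)+1$, return whether $uw$ is an edge. Otherwise, return whether there is $v\in T_x$ with $\lambda(u)<\lambda(v)<\lambda(w)$ such that both Climb$(u,v,v)$ and Climb$(v,w,v)$ return true.

**Correctness.** If the call returns true, concatenation gives a climbing $u$–$w$ path.

Conversely, suppose some climbing $u$–$w$ path has all its interior vertices in $T_x$. We show by induction on its length that the call returns true. Length one is immediate. Otherwise, let $v$ be an interior vertex of least depth in $T$. The interior is connected and contains no proper ancestor of $v$, so by (3) it lies in $T_v$. By induction, both recursive calls for this $v$ return true.

Thus Climb$(s,t,s)$ decides whether there is a climbing $s$–$t$ path.

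**Space.** The recursion has depth at most $k$. Each active loop variable $v$ is a descendant of the preceding one. So all vertices on the stack, other than $t$, lie on one branch of $T$.

We store one vertex $z$ in full, initially $s$, and maintain that every stack vertex other than $t$ is an ancestor of $z$. Such a vertex is recorded by its depth, in $O(\log\ell)$ bits, and is recovered by Lemma 5. The vertex $t$ is recorded by a special symbol. (Keeping a single pointer into a shallow tree is a familiar device for tree-depth decompositions; compare [9].)

When the innermost call moves its loop variable to a new vertex $v\in T_x$, set $z:=v$. Every other stack vertex is $t$ or an ancestor of $x$, so its record remains valid. Returning from a call does not change $z$.

The stack thus takes $O(\ell\log\ell)$ bits, and all uses of Lemma 5 share one workspace. The total space is $O(\ell^2+\log n)$. This proves Theorem 2. ∎

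*Proof of Corollary 3.* In the algorithm of Section 3, answer each query with the algorithm of Theorem 2, recomputing the edges of $H$ on demand. This runs in pl-space. The other half is Theorem 1(b). ∎

## References

1. N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42 (1995).
2. H. L. Bodlaender. On linear time minor tests with depth-first search. *J. Algorithms* 14 (1993).
3. H. Chen and M. Müller. The fine classification of conjunctive queries and parameterized logarithmic space. *ACM Trans. Comput. Theory* 7 (2015). arXiv:1306.5424.
4. H. Chen and M. Müller. The parameterized space complexity of embedding along a path. *Theory Comput. Syst.* 61 (2017). arXiv:1602.09022.
5. Y. Chen and M. Müller. Bounded variable logic, parameterized logarithmic space, and Savitch's theorem. *MFCS* 2014.
6. M. Elberfeld, C. Stockhusen and T. Tantau. On the space and circuit complexity of parameterized problems: classes and completeness. *Algorithmica* 71 (2015).
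7. M. L. Fredman, J. Komlós and E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31 (1984).
8. M. Nair. On Chebyshev-type inequalities for primes. *Amer. Math. Monthly* 89 (1982).
9. M. Pilipczuk and M. Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. *STACS* 2016.
10. O. Reingold. Undirected connectivity in log-space. *J. ACM* 55 (2008).
11. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4 (1970).
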